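\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\lm}{\lambda_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

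\begin{abstract}
A solution of a Schr\"odinger equation with quadratic Hamiltonian vanishes if it has Gaussian decay at two times, with rates $M$ and $N$, and $MB^TNB$ has an eigenvalue larger than $1$. Here $B$ is a block of the Hamiltonian flow. We strengthen this form of Hardy's uncertainty principle and determine when it survives the addition of a potential. (1) We remove the assumptions on the kernels of $M$ and $N$, and need decay in only one half-space at each time. (2) We prove the principle, with the same constant, for potentials that are small at infinity, under a geometric condition on the flow. (3) For positive kinetic energy we show that this condition is necessary. (4) We construct a bounded real potential with a non-zero solution that is compactly supported at two times, so that smallness at infinity cannot be dropped.
\end{abstract}

\title[Hardy's uncertainty principle with potentials]{Hardy's uncertainty principle for quadratic Hamiltonians with potentials}
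\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hardy \cite{Hardy} proved that if $|f(x)|\lesssim e^{-ax^2/2}$, $|\hat f(\xi)|\lesssim e^{-b\xi^2/2}$ and $ab>1$, then $f=0$. This is a uniqueness theorem for a Schr\"odinger equation, and it has been extended in two directions: to general quadratic Hamiltonians, and to equations with a potential. We study both at once. Let
\begin{equation}\label{H}
H(x,\xi)=\tfrac12K\xi\cdot\xi+Fx\cdot\xi+\tfrac12Wx\cdot x,
\end{equation}
with real $d\times d$ matrices, $K$ and $W$ symmetric. Let $H_D$ be the Weyl quantization of $H$, and consider solutions $u\in C([0,T];L^2(\R^d))$ of
\begin{equation}\label{eq}
i\partial_tu=H_Du+V(x,t)u.
\end{equation}
We take $\hbar=1$. A dilation gives the normalization of \cite{CGM} without changing any threshold.

If $V=0$, then $u(T)=\hat Su(0)$, where $\hat S$ is a metaplectic operator associated with the flow $S=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of $H$ at time $T$. After work on the case $\det B\ne0$ \cite{DGP,Knutsen}, Cordero, Giacchi and Malinnikova obtained the following theorem. We write $\lm$ for the largest eigenvalue of $MB^TNB$.

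\begin{theorem}[{\cite[Theorem 1.5]{CGM}}]\label{thmCGM}
Let $\hat S$ be metaplectic, and let $M,N\ge0$ satisfy $\ker M=\ker B$ and $R(N)=R(B)$. If $f\in L^2(\R^d)$, $|f(x)|\lesssim e^{-Mx\cdot x/2}$, $|\hat Sf(x)|\lesssim e^{-Nx\cdot x/2}$ and $\lm>1$, then $f=0$.
\end{theorem}

Other uncertainty principles for these operators appear in \cite{CGP,GS}, and dissipative evolutions on the line are treated in \cite{CGM2}.

In the second direction, Escauriaza, Kenig, Ponce and Vega \cite{EKPV8,EKPV10} reached the sharp constant for $-\Delta+V$ and radial weights. Their potentials are bounded, and either tend to zero at infinity in $L^1_tL^\infty_x$ or are Gaussian-small perturbations of a real time-independent potential. The endpoint fails, even for real potentials \cite{EKPV10,FS}. Cassano and Fanelli \cite{CF15,CF17} treated magnetic potentials and the isotropic oscillator, with radial weights and, for the oscillator, a restricted range of times. See \cite{FSW} for variable coefficients.

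The natural common generalization would be that Theorem \ref{thmCGM} holds for \eqref{eq} with every bounded $V$. We show that this is false, and we find what is true.

We begin with $V=0$. Observe that $\sqrt{\lm}$ is the maximum of $|n\cdot Bm|$ over $m=M^{1/2}\alpha$, $n=N^{1/2}\beta$ with $|\alpha|=|\beta|=1$. We call the maximizing pairs $(m,n)$ \emph{extremal}. They satisfy $(m\cdot x)^2\le Mx\cdot x$ and $(n\cdot x)^2\le Nx\cdot x$.

\begin{theorem}\label{thmMeta}
Let $\hat S$ be metaplectic and $|n\cdot Bm|>1$. If $f\in L^2(\R^d)$ and
\[
|f(x)|\lesssim e^{-(m\cdot x)_+^2/2},\qquad |\hat Sf(x)|\lesssim e^{-(n\cdot x)_+^2/2},
\]
then $f=0$. In particular, Theorem \ref{thmCGM} holds for all $M,N\ge0$.
\end{theorem}

For the Fourier transform on the line, the one-sided statement is due to Nazarov \cite{Naz}. To add a potential we need two notions.

\begin{definition}
A bounded complex potential $V$ is \emph{admissible} if, for some $R$,
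\[
\int_0^T\|V(\cdot,t)\|_{L^\infty(|x|>R)}\,dt<1.
\]
A pair $(m,n)$ of non-zero vectors is \emph{straight} if there are $C^1$ functions $p:[0,T]\to\R^d$ and $s:[0,T]\to[0,1]$, with $s(0)=0$, $s(T)=1$ and $s'>0$, such that every trajectory $(x(t),\xi(t))$ of $H$ satisfies
\begin{equation}\label{straight}
p(t)\cdot x(t)=(1-s(t))\,m\cdot x(0)+s(t)\,n\cdot x(T).
\end{equation}
\end{definition}

Thus every observable on the segment from $m\cdot x(0)$ to $n\cdot x(T)$ is, in its turn, a position coordinate. Our main result is the following.

\begin{theorem}\label{thmMain}
Let $H$ be any real quadratic form, let $V$ be admissible, and let $(m,n)$ be straight with $|n\cdot Bm|>1$. If $u$ solves \eqref{eq} and
\[
e^{(m\cdot x)_+^2/2}u(0)\in L^2,\qquad e^{(n\cdot x)_+^2/2}u(T)\in L^2,
\]
then $u\equiv0$.
\end{theorem}

Already for $-\Delta+V$ this weakens the decay assumed in \cite{EKPV10} to decay in a half-space, for the first class of potentials considered there.

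Call $(M,N)$ a \emph{Hardy pair} if, for every admissible $V$, the only solution of \eqref{eq} with $e^{Mx\cdot x/2}u(0)\in L^2$ and $e^{Nx\cdot x/2}u(T)\in L^2$ is zero. By Theorem \ref{thmMain}, this is the case if $\lm>1$ and some extremal pair is straight. The geometric condition is exactly the right one.

\begin{theorem}\label{thmConv}
Let $K,M,N$ be positive definite and $\lm=1$. Then $(\gamma M,\gamma N)$ is a Hardy pair for every $\gamma>1$ if and only if some extremal pair is straight. If none is, then for some $\gamma>1$ there is a smooth counterexample with $|V(x,t)|\lesssim e^{-c|x|^2}$, $c>0$.
\end{theorem}

\begin{example}
Let $H=|\xi|^2/2$. Then $x(t)=(1-t/T)x(0)+(t/T)x(T)$, so $(m,n)$ is straight if and only if $n$ is a positive multiple of $m$. When $\lm=1$, extremal pairs satisfy $n=\pm TNm$ and $m=\pm TMn$. Hence the threshold of Theorem \ref{thmCGM} survives if and only if $M$ and $N$ have a common eigenvector $e$ with $T^2MNe=e$. For generic $M,N$ in dimension $d\ge2$ it does not.
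\end{example}

For oscillators and uniform magnetic fields we obtain the sharp threshold at all times.

\begin{corollary}\label{corOsc}
Let $K=I$, let $F$ be antisymmetric with $FW=WF$, and let $\lambda_0$ be the least eigenvalue of $W$. Let $\sigma''+\lambda_0\sigma=0$, $\sigma(0)=0$, $\sigma'(0)=1$, and let $T_*\le\infty$ be the first positive zero of $\sigma$. Let $a,b>0$.
\begin{itemize}
\item[$(i)$] If $T<T_*$, then $(aI,bI)$ is a Hardy pair when $ab\,\sigma(T)^2>1$, and is not one when $ab\,\sigma(T)^2<1$.
\item[$(ii)$] If $T\ge T_*$, then $(aI,bI)$ is never a Hardy pair.
\end{itemize}
\end{corollary}

So, for the harmonic oscillator at $T=3\pi/2$, where the propagator is a Fourier transform, no Gaussian rate forces uniqueness once a potential is allowed.

Finally, boundedness of $V$ alone gives no uncertainty principle at all.

\begin{theorem}\label{thmBdd}
Let $H=|\xi|^2/2$ and $T=1$. There are a real $V\in L^\infty(\R^d\times[0,1])$, smooth for $0<t<1$, and a non-zero solution of \eqref{eq} such that $u(0)$ and $u(1)$ have compact support.
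\end{theorem}

When no extremal pair is straight, Theorem \ref{thmCrit} identifies the true threshold among solutions with some Gaussian decay at all times. It does so through a differential inequality, and we have no closed formula. We prove the converse results only for $K>0$, and the potentials in Theorem \ref{thmConv} are complex.

{\bf Outline.} Section \ref{sec2} fixes the notation. Section \ref{sec3} contains two estimates for exponential moments, from which Theorems \ref{thmMeta} and \ref{thmMain} are deduced in Section \ref{sec4}. Section \ref{sec5} is devoted to the converse results, and Section \ref{sec6} to Theorem \ref{thmBdd}. A lemma from linear algebra is proved in the Appendix.

\section{Notation and preliminaries}\label{sec2}

We write $D=-i\nabla$, $r_+=\max(r,0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The product $x\cdot y$ is bilinear on $\C^d$. For a function $\Phi(p,t)$, the gradient $\nabla\Phi$ and the Hessian $\Phi''$ are taken in the first variable. The letter $C$ denotes constants that may change from line to line.

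\subsection{Linear forms and metaplectic operators}
Let $\cP$ be the space of real linear forms on $\R^{2d}$, with the Poisson bracket $\{x_j,\xi_k\}=\delta_{jk}$. The operators $\alpha_D=\alpha(x,D)$ satisfy $[\alpha_D,\beta_D]=i\{\alpha,\beta\}$. For each symplectic $S$ there is a unitary $\hat S$, preserving the Schwartz class, with $\hat S^{-1}\alpha_D\hat S=(\alpha\circ S)_D$. The propagator $U_t=e^{-itH_D}$ is such an operator for the flow of $H$; see \cite[Chapter 4]{Fol}.

Let $\ell_t(p)\in\cP$ be $p\cdot x(t)$, viewed as a function of the initial point. Then $\{\ell_t(p),\ell_t(q)\}=0$ and $\{\ell_0(m),\ell_T(n)\}=n\cdot Bm$.

If $|\{\alpha,\beta\}|=\kappa>0$, there is an operator $\cR$ such that
\begin{equation}\label{R}
\cR\alpha_D\cR^{-1}=x_1,\qquad \cR\beta_D\cR^{-1}=x_1+\kappa D_1=e^{i\kappa D_1^2/2}x_1e^{-i\kappa D_1^2/2}.
\end{equation}
Indeed, completing to a symplectic basis gives a metaplectic $\cR$ with $\{\alpha,\beta\}$ in place of $\kappa$. If $\{\alpha,\beta\}<0$, we follow it by complex conjugation.

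\subsection{A normal form}\label{normal}
Suppose $K>0$. A linear change of $x$ makes $K=I$. Multiplication of $u$ by a chirp removes the symmetric part of $F$ and modifies $W$. The substitution $x=e^{tF}x'$ then removes $F$, and leaves
\begin{equation}\label{NF}
H=\tfrac12|\xi|^2+\tfrac12W(t)x\cdot x,\qquad W(t)=e^{-tF}We^{tF}.
\end{equation}
These operations act on $|u|$ and $V$ by linear changes of $x$. Transforming $M,N,m,n$ accordingly, they preserve $\lm$, admissibility, and extremal and straight pairs. For \eqref{NF} we have $\dot\ell_t(p)=p\cdot\xi(t)$, so
\begin{equation}\label{ell}
\ddot\ell_t(p)=-\ell_t(W(t)p),\qquad\{\ell_t(v),\dot\ell_t(p)\}=v\cdot p,\qquad\{\dot\ell_t(v),\dot\ell_t(p)\}=0.
\end{equation}

\section{Estimates for exponential moments}\label{sec3}

In this section $\mathcal H$ is a separable Hilbert space, and $u\in C([0,T];L^2(\R^d;\mathcal H))$ solves
\begin{equation}\label{abs}
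\partial_tu=-\tfrac i2\big(|D|^2+W(t)x\cdot x\big)u+\cV(t)u.
\end{equation}
The operators $\cV(t)$ are strongly measurable, uniformly bounded, and commute with multiplication by bounded functions of $x$. By Gronwall's lemma, a solution that vanishes at one time vanishes identically.

\subsection{Propagation of one-sided decay}
The next lemma is a variant of an estimate of Kenig, Ponce and Vega \cite{KPV}, with an explicit smallness condition.

\begin{lemma}\label{lemProp}
Let $d=1$, $W=0$ and $\eta:=\int_0^T\|\cV(t)1_{\{x>R\}}\|\,dt<1$ for some $R>0$. If $e^{x_+^2/2}u(0)$ and $e^{x_+^2/2}u(T)$ are in $L^2$, then
\[
\|e^{rx}u(t)\|\le Ce^{r^2/2},\qquad r\ge0,\quad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
Suppose that $f=e^{rx}u$ is bounded in $L^2$ for some $r\ge0$, as it is for $r=0$. Let $\delta>0$ and $\beta=T(r+\delta)$ satisfy $\beta\delta\le\pi/2$. Put
\[
E_t(\zeta)=e^{-it(\zeta+ir)^2/2},\qquad\mu(\zeta)=(1+e^{\beta\zeta})^{-1}.
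\]
We have $\partial_tf=-\frac i2(D+ir)^2f+\cV f$. Solving this on the Fourier side, forward from $0$ and backward from $T$, gives
\begin{align*}
f(t)={}&(\mu E_t)(D)f(0)+\int_0^t(\mu E_{t-s})(D)\cV f(s)\,ds\\
&+((1-\mu)E_{t-T})(D)f(T)-\int_t^T((1-\mu)E_{t-s})(D)\cV f(s)\,ds.
\end{align*}
In the strip $0\le\Im\zeta\le\delta$ we have $\Re e^{\beta\zeta}\ge0$. Hence, with $\xi=\Re\zeta$,
\[
|\mu|\le\min(1,e^{-\beta\xi}),\qquad|1-\mu|\le\min(1,e^{\beta\xi}),\qquad|E_t|=e^{t\xi(r+\Im\zeta)}.
\]
So all four multipliers are holomorphic and bounded by $1$ in the strip. By the Paley--Wiener theorem they are contractions both for $\|g\|$ and for $\|e^{\delta x}g\|$. They are therefore contractions for
\[
\|g\|_\epsilon^2=\int\frac{e^{2\delta x}|g|^2}{1+\epsilon e^{2\delta x}}\,dx=\min_{g=g_0+g_1}\big(\epsilon^{-1}\|g_0\|^2+\|e^{\delta x}g_1\|^2\big),\qquad\epsilon>0.
\]
Splitting $\cV f$ at $x=R$, we get
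\[
\sup_t\|f(t)\|_\epsilon\le\|f(0)\|_\epsilon+\|f(T)\|_\epsilon+\eta\sup_t\|f(t)\|_\epsilon+Ce^{(r+\delta)R}.
\]
The supremum is finite, so it can be absorbed. Let $\epsilon\to0$ and use $r'x\le r'^2/2+x_+^2/2$ for $r'=r+\delta$. This gives the asserted bound at $r'$, with a constant independent of $r$ and $\delta$. Every positive exponent is reached in finitely many such steps.
\end{proof}

\subsection{A differential inequality}
The computation below is of the logarithmic convexity type introduced in \cite{EKPV8}. We differentiate also in the parameter of the weight. This produces a second variance, and Heisenberg's inequality can then be applied.

\begin{lemma}\label{lemIneq}
Let $u\ne0$ and $\Lambda(p,t)=\log\|e^{p\cdot x}u(t)\|$. Assume that $\Lambda\le C(1+|p|^2)$ for $p$ in an open cone $\mathcal O\subset\R^d\setminus\{0\}$. Then, along a sequence $R\to\infty$, the averages
\begin{equation}\label{avg}
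\frac1{\log R}\int_1^R\frac{\Lambda(\lambda p,t)}{\lambda^2}\,\frac{d\lambda}\lambda
\end{equation}
converge weak-$*$ in $L^\infty_{\rm loc}(\mathcal O\times(0,T))$ to a function $\Phi\ge0$, homogeneous of degree $2$ in $p$. For all smooth $c(p,t)\in\R$ and $v(p,t)\in\R^d$ we have, in distributions,
\begin{equation}\label{ineq}
\Phi_{tt}+2c\Phi_t+2c^2\Phi+Wp\cdot\nabla\Phi+\Phi''v\cdot v\ge2v\cdot p.
\end{equation}
\end{lemma}

\begin{proof}
The trajectory of $u$ is a compact subset of $L^2\setminus\{0\}$. So its mass in some fixed ball is bounded below, and $\Lambda\ge-C(1+|p|)$.

Put $f=e^{p\cdot x}u$ and $P=p\cdot D$. Since $\mathcal O$ is open, $f\in C([0,T];L^2)$ and $\langle x\rangle^2f$ is bounded in $L^2$, locally uniformly in $p$. Moreover
\[
\partial_tf=\big(P+\tfrac i2|p|^2-\tfrac i2|D|^2\big)f+g,\qquad g=\big(\cV-\tfrac i2Wx\cdot x\big)f\in L^\infty_tL^2_x.
\]
Solve forward where $p\cdot\xi<0$ and backward where $p\cdot\xi>0$. With $a=|p\cdot\xi|$ this gives
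\[
|\hat f(\xi,t)|\le e^{-at}|\hat f(\xi,0)|+e^{-a(T-t)}|\hat f(\xi,T)|+\int_0^Te^{-a|t-s|}|\hat g(\xi,s)|\,ds.
\]
By Young's inequality, $Pf\in L^2_{\rm loc}((0,T);L^2)$, locally uniformly in $p$.

Write $\E A=\langle Af,f\rangle/\|f\|^2$ and $\Var A=\|(A-\E A)f\|^2/\|f\|^2$. Let $\Cov$ be the real bilinear form associated with $\Var$, and set $\nu=\E P$. Differentiation in $p$ gives
\[
\nabla\Lambda=\E x,\qquad\Lambda''v\cdot v=2\Var(v\cdot x),\qquad p\cdot\nabla\nu=\nu+2\Cov(P,p\cdot x).
\]
Next, integrate $\partial_t|\hat f|^2=2p\cdot\xi|\hat f|^2+2\Re\langle\hat g,\hat f\rangle_{\mathcal H}$ against $1$ and against $p\cdot\xi$. Since $\Re\langle-i(Wx\cdot x)f,Pf\rangle=-\langle(Wp\cdot x)f,f\rangle$, we find
\[
\Lambda_t=\nu+\Re\E\cV,\qquad\nu_t=2\Var P-Wp\cdot\nabla\Lambda+2\frac{\Re\langle\cV f,(P-\nu)f\rangle}{\|f\|^2}.
\]
All terms are locally integrable, and the identities hold in distributions. For $0<\epsilon<1$ it follows that
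\begin{equation}\label{nut}
|\Lambda_t-\nu|\le C,\qquad\nu_t+Wp\cdot\nabla\Lambda+C_\epsilon\ge2(1-\epsilon)\Var P.
\end{equation}
Heisenberg's inequality states that $\Var(P+c\,p\cdot x)+\Var(v\cdot x)\ge v\cdot p$. Hence, almost everywhere and for all $c$ and $v$,
\[
\frac{\nu_t+Wp\cdot\nabla\Lambda+C_\epsilon}{1-\epsilon}+2c(p\cdot\nabla\nu-\nu)+c^2\Lambda''p\cdot p+\Lambda''v\cdot v\ge2v\cdot p.
\]

The functions $\lambda^{-2}\Lambda(\lambda p,t)$ and $\lambda^{-2}\nu(\lambda p,t)$ satisfy the same inequality with $C_\epsilon/\lambda^2$ in place of $C_\epsilon$. The inequality is linear, so we may average it as in \eqref{avg}. The averages \eqref{avg} are locally bounded, and they are homogeneous up to an error $O(1/\log R)$. Let $\Phi$ be a weak-$*$ limit. By \eqref{nut}, the averages of $\nu$ tend to $\Phi_t$. Homogeneity gives $p\cdot\nabla\Phi_t=2\Phi_t$ and $\Phi''p\cdot p=2\Phi$. Letting $\epsilon\to0$ proves \eqref{ineq}.
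\end{proof}

\section{The uncertainty principle}\label{sec4}

\subsection{The one-dimensional model}

\begin{proposition}\label{prop1D}
Under the assumptions of Lemma \ref{lemProp}, if $T>1$ then $u\equiv0$.
\end{proposition}

\begin{proof}
Otherwise Lemmas \ref{lemProp} and \ref{lemIneq}, with $\mathcal O=(0,\infty)$, give $\Phi=p^2\varphi(t)$ with $0\le\varphi\le\frac12$. Taking $v=bp$ in \eqref{ineq},
\[
\varphi''+2c\varphi'+2(c^2+b^2)\varphi\ge2b
\]
for all smooth $b(t)$ and $c(t)$. The choice $b=c=0$ shows that $\varphi$ is convex, hence continuous on $(0,T)$. Now take
\[
\rho=(t-T/2)^2+T^2/4,\qquad c=-\rho'/(2\rho),\qquad b=T/(2\rho),
\]
so that $c^2+b^2=1/\rho$. Then $g=T/2-\varphi$ satisfies
\[
(g'/\rho)'+2g/\rho^2\le0,\qquad (T-1)/2\le g\le T/2.
\]
The function $\psi=t(T-t)=T^2/2-\rho$ solves $(\psi'/\rho)'+2\psi/\rho^2=0$. Test the inequality against $(\psi-\delta)_+$. If $t_1,t_2$ are the roots of $\psi=\delta$, we obtain
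\[
\sum_{j=1,2}\frac{|\psi'(t_j)|}{\rho(t_j)}\,g(t_j)\le2\delta\int_0^T\frac g{\rho^2}\,dt.
\]
As $\delta\to0$ the right side tends to $0$, while the left side stays bounded away from $0$. This is a contradiction.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Choose $\cR$ as in \eqref{R} for $\alpha=\ell_0(m)$, $\beta=\ell_T(n)$ and $\kappa=|n\cdot Bm|$. Introduce the new time $\tau=\kappa s(t)\in[0,\kappa]$, and put
\[
Q_t=e^{-i\tau D_1^2/2}\,\cR\,U_t^{-1},\qquad\tilde u(\tau)=Q_tu(t).
\]
By \eqref{straight} and \eqref{R}, $Q_t\,(p(t)\cdot x)\,Q_t^{-1}=x_1$. Thus $\tilde u$ solves \eqref{abs} on the line, with $W=0$, $\mathcal H=L^2(\R^{d-1})$ and
\[
\cV(\tau)=\frac{dt}{d\tau}\,Q_t(-iV(t))Q_t^{-1}.
\]
This operator is uniformly bounded and commutes with functions of $x_1$. For large $R$,
\[
\int_0^\kappa\|\cV(\tau)1_{\{x_1>R\}}\|\,d\tau=\int_0^T\|V(t)\|_{L^\infty(p(t)\cdot x>R)}\,dt<1.
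\]
Since $p(0)=m$ and $p(T)=n$, the function $e^{(x_1)_+^2/2}\tilde u$ is in $L^2$ at $\tau=0$ and $\tau=\kappa$. Proposition \ref{prop1D} gives $\tilde u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMeta}]
Let $w(r)=(1+r_+)^de^{r_+^2/2}$. After shrinking $m$ and $n$ slightly, $w(m\cdot x)f$ and $w(n\cdot x)\hat Sf$ are bounded, and $\kappa=|n\cdot Bm|>1$. Choose $\cR$ as in \eqref{R} for $\alpha=m\cdot x$ and $\beta=n\cdot(Ax+B\xi)$. For a Schwartz function $\psi$ on $\R^{d-1}$, set
\[
g(x_1)=\int\cR f(x_1,x')\overline{\psi(x')}\,dx'.
\]
Each $x_j$ commutes with $m\cdot x$, so $\cR x_j\cR^{-1}$ is a linear combination of $x_1$ and the components of $x'$ and $D'$. Hence, for $\varphi\in C_c^\infty(\R)$ and $h=\cR^{-1}(\varphi\otimes\psi)$,
\[
\|h\|_{L^1}\lesssim\|\langle x\rangle^dh\|_{L^2}\lesssim\|\langle x_1\rangle^d\varphi\|_{L^2}.
\]
Since $|\langle wg,\varphi\rangle|=|\langle w(m\cdot x)f,h\rangle|$, duality gives $\langle x_1\rangle^{-d}wg\in L^2$. As $g\in L^2$, we get $e^{(x_1)_+^2/2}g\in L^2$.

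The operator $e^{-i\kappa D_1^2/2}\cR\hat S^{-1}$ conjugates $n\cdot x$ to $x_1$. The same argument, applied to it and to $\hat Sf$, gives the same decay for $e^{-i\kappa D_1^2/2}g$. By Proposition \ref{prop1D} with $\cV=0$, we have $g=0$. Since $\psi$ is arbitrary, $f=0$.
\end{proof}

\section{Sharpness of the geometric condition}\label{sec5}

In this section $H$ is in the normal form \eqref{NF}, and $L=i\partial_t-H_D$.

\subsection{An exact criterion}
Let $\Phi$ be smooth on $(\R^d\setminus\{0\})\times[0,T]$ and positively homogeneous of degree $2$ in $p$, with $\Phi''>0$. Put
\[
\cQ[\Phi]=\Phi_{tt}-\frac{\Phi_t^2}{2\Phi}+Wp\cdot\nabla\Phi-(\Phi'')^{-1}p\cdot p.
\]
This is the minimum over $c$ and $v$ of the difference of the two sides of \eqref{ineq}. It is attained at
\begin{equation}\label{cv}
c=-\Phi_t/(2\Phi),\qquad v=(\Phi'')^{-1}p.
\end{equation}
We call $\Phi$ a \emph{barrier} if $\cQ[\Phi]>0$ everywhere.

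\begin{theorem}\label{thmCrit}
For $M,N>0$ the following are equivalent.
\begin{itemize}
\item[$(i)$] There are $\gamma>1$, a bounded $V$ and a non-zero solution of \eqref{eq} such that $e^{\gamma Mx\cdot x/2}u(0)\in L^2$, $e^{\gamma Nx\cdot x/2}u(T)\in L^2$, and $\sup_t\|e^{\delta_0|x|^2}u(t)\|<\infty$ for some $\delta_0>0$.
\item[$(ii)$] The same holds with $u$ smooth and $|V|\lesssim e^{-c|x|^2}$ for some $c>0$.
\item[$(iii)$] There is a barrier with $2\Phi(p,0)<M^{-1}p\cdot p$ and $2\Phi(p,T)<N^{-1}p\cdot p$ for $p\ne0$.
\end{itemize}
\end{theorem}

\begin{remark}
For $W=0$ and admissible $V$, the decay at intermediate times is automatic. This follows from Lemma \ref{lemProp} and the reduction in Section \ref{sec4}, applied to the straight pairs $(m,m)$ with $m$ a small multiple of $\pm e_j$.
\end{remark}

The main step is a construction. Its scheme is to superpose local solutions and then correct the sum near its zeros. This scheme goes back to the counterexamples to unique continuation in \cite{Hor,Mesh}.

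\begin{proposition}\label{propReal}
Let $\Phi$ be a barrier, and let $\phi(x,t)=\max_p(p\cdot x-\Phi(p,t))$. There are a potential with $|V|\lesssim e^{-c|x|^2}$, $c>0$, and a smooth non-zero solution of \eqref{eq} with $|u|\lesssim\langle x\rangle^Ce^{-\phi}$.
\end{proposition}

\begin{proof}
The function $\phi$ is positive and smooth for $x\ne0$, and homogeneous of degree $2$.

\emph{Step 1: Gaussians touching $e^{-\phi}$.} Let $z=(x_0,t_0)$ lie in $\mathcal A=\{1\le|x|\le2\}\times[0,T]$. Put $p=\nabla\phi(z)$, so that $x_0=\nabla\Phi$ and $\phi''=(\Phi'')^{-1}$, where $\Phi$ is evaluated at $(p,t_0)$. Take $c$ from \eqref{cv} and let $\xi=\nabla\Phi_t+cx_0$.

Along $p(t)=e^{c(t-t_0)}p$ and $x(t)=\nabla\Phi(p(t),t)$ we have $x'(t_0)=\xi$, $\nabla\phi=p(t)$ and $\phi_t=-\Phi_t$. Differentiating, and using Euler's identity, we get at $z$
\begin{gather*}
\phi_t+\xi\cdot p=0,\qquad\nabla\phi_t+\phi''\xi=cp,\\
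\phi_{tt}+2\xi\cdot\nabla\phi_t+\phi''\xi\cdot\xi=-\Phi_{tt}+\Phi_t^2/(2\Phi).
\end{gather*}
Let $\Theta_z$ be the quadratic polynomial in $x$ that solves, for $t$ near $t_0$,
\[
\Theta_t+\tfrac12\nabla\Theta\cdot\nabla\Theta+\tfrac12Wx\cdot x=0,
\]
and has at $z$ the value $i\phi(z)$, the gradient $\xi+ip$ and the Hessian $Z=-cI+i(\phi''+\epsilon I)$. Then $\Im\Theta_z-\phi$ vanishes at $z$ together with its first derivatives in $x$ and $t$.

Differentiating the equation shows that the space-time Hessian of $\Im\Theta_z$ at $z$, on the vector $(y+\tau\xi,\tau)$, equals
\[
\Im\big[Z(y-i\tau p)\cdot(y-i\tau p)\big]+\tau^2Wx_0\cdot p.
\]
Subtracting the Hessian of $\phi$ leaves $\epsilon|y|^2+\tau^2(\cQ[\Phi]-\epsilon|p|^2)$. Fix $\epsilon>0$ small. By compactness there are $c_0>0$ and $0<\rho<1/4$, independent of $z\in\mathcal A$, such that
\begin{equation}\label{touch}
c_0|z'-z|^2\le(\Im\Theta_z-\phi)(z')\le C|z'-z|^2,\qquad|z'-z|\le2\rho.
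\end{equation}

Let $A_{z,0},\dots,A_{z,d}$ solve $A_t+\nabla\Theta_z\cdot\nabla A+\frac12(\Delta\Theta_z)A=0$, with data $1,x_1,\dots,x_d$ at $t_0$. At each time they form a basis of the affine functions of $x$. For every $\lambda>0$, the functions $(A_{z,j}e^{i\lambda^2\Theta_z})(x/\lambda,t)$ solve $Lw=0$.

\emph{Step 2: superposition.} For $\lambda=1,2,4,\dots$ choose a $\rho/(2\lambda)$-dense subset of $\mathcal A$ with $O(\lambda^{d+1})$ points $z$. Let $\chi_z$ be translates of a fixed cutoff, equal to $1$ within distance $\rho$ of $z$ and supported within distance $2\rho$. Let $\chi_0\in C_c^\infty(\R^d)$ equal $1$ near the closed unit ball. Define the locally finite sum
\[
w=\chi_0(x)\Big(a_0+\sum_{j=1}^da_jx_j\Big)+\sum_{\lambda,z,j}a_{\lambda,z,j}\,\big(\chi_zA_{z,j}e^{i\lambda^2\Theta_z}\big)(x/\lambda,t),
\]
with coefficients in the unit disc. By \eqref{touch}, there is $c_1>0$ such that, for all space-time derivatives,
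\begin{equation}\label{upper}
|\partial^\alpha w|\le C_\alpha\langle x\rangle^{C_\alpha}e^{-\phi},\qquad|\partial^\alpha Lw|\le C_\alpha e^{-\phi-c_1|x|^2}.
\end{equation}

Take the coefficients independent and uniformly distributed, and put $J=e^\phi(w,\nabla w)\in\C^{d+1}$. If $\lambda\le|x|\le2\lambda$, some $z$ lies within $\rho/(2\lambda)$ of $(x/\lambda,t)$. By \eqref{touch}, $J(x,t)$ is an affine function of the $d+1$ coefficients $a_{\lambda,z,j}$, and its linear part has an inverse of norm $O(\lambda^C)$. For $|x|\le1$ we use $a_0,\dots,a_d$ instead. Thus
\[
\mathbb P(|J(x,t)|\le2\eta)\le C\langle x\rangle^C\eta^{2d+2}.
\]
On $\{|x|\le\lambda\}\times[0,T]$ the function $J$ has Lipschitz constant $O(\lambda^C)$. A union bound over a net with $O(\lambda^C\eta^{-d-1})$ points shows that $\min|J|\le\eta$ there with probability at most $C\lambda^C\eta^{d+1}$. Take $\eta=\eta_0\lambda^{-C'}$, with $C'$ large and $\eta_0$ small. These probabilities then have sum less than $1$. So we can fix the coefficients in such a way that, everywhere,
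\begin{equation}\label{lower}
|w|+|\nabla w|\gtrsim\langle x\rangle^{-C}e^{-\phi}.
\end{equation}

\emph{Step 3: correction at the zeros.} For a constant $b\ge1$ put
\[
g=-\frac{Lw}{|\nabla w|^2+b^2|w|^2},\qquad u=w+g|w|^2.
\]
We have $|gw|\le b^{-1}|Lw|(|w|^2+|\nabla w|^2)^{-1/2}$. By \eqref{upper} and \eqref{lower}, this is at most $\frac12$ when $b$ is large, and then $\frac12|w|\le|u|\le\frac32|w|$. The same bounds give $|\partial^\alpha g|\le C_\alpha e^{\phi-c_1|x|^2/2}$.

Since $Lw+g|\nabla w|^2=-b^2g|w|^2$, we find
\[
Lu=|w|^2(Lg-b^2g)+2\Re(\bar w\nabla w)\cdot\nabla g+g\big(2i\Re(\bar ww_t)+\Re(\bar w\Delta w)\big).
\]
Every term contains a factor $w$ or $\bar w$. Hence $|Lu|\lesssim e^{-c_1|x|^2/4}|u|$. Set $V=Lu/u$ where $u\ne0$, and $V=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCrit}]
Proposition \ref{propReal} gives $(iii)\Rightarrow(ii)$, and $(ii)\Rightarrow(i)$ is clear. Assume $(i)$, and apply Lemma \ref{lemIneq} with $\mathcal O=\R^d\setminus\{0\}$. Convexity in $p$ gives $|\nabla\Lambda|\le C(1+|p|)$, and hence $|\nabla\Phi|\le C|p|$.

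By \eqref{nut}, $\Lambda(p,\cdot)$ is at bounded distance from a continuous function on $[0,T]$ whose second derivative is at least $-C(1+|p|^2)$. Also $\Lambda(p,0)\le M^{-1}p\cdot p/(2\gamma)+C$, and similarly at $T$. Therefore
\begin{equation}\label{ends}
2\Phi\le\gamma^{-1}M^{-1}p\cdot p+Ct|p|^2,\qquad2\Phi\le\gamma^{-1}N^{-1}p\cdot p+C(T-t)|p|^2.
\end{equation}

It remains to regularize. Let $\pi$ be a probability measure on $SO(d)\times(0,\delta T)$ with a smooth, compactly supported density, carried by $|O-I|<\delta$. Define
\[
\tilde\Phi(p,t)=\int\Phi\big(Op,(1-\delta)t+t'\big)\,d\pi(O,t')+\delta|p|^2.
\]
This function is smooth for $p\ne0$, homogeneous, and has $\tilde\Phi''>0$. Average \eqref{ineq} with the constants $c/(1-\delta)$ and $Ov/(1-\delta)$. It follows that $\tilde\Phi$ satisfies \eqref{ineq} pointwise, with right side $2(1-\delta)v\cdot p-C\delta|p|^2$.

Optimizing in $c$ and $v$, we get for fixed $1<\lambda<\gamma$
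\[
\cQ[\lambda\tilde\Phi]\ge\big(\lambda(1-\delta)^2-\lambda^{-1}\big)(\tilde\Phi'')^{-1}p\cdot p-C\delta|p|^2.
\]
By the Cauchy--Schwarz inequality, $(\tilde\Phi'')^{-1}p\cdot p\ge|p|^4/(2\tilde\Phi)\gtrsim|p|^2$, uniformly in $\delta$. So $\lambda\tilde\Phi$ is a barrier for small $\delta$, and it satisfies $(iii)$ by \eqref{ends}.
\end{proof}

\subsection{Proof of Theorem \ref{thmConv}}
If an extremal pair $(m,n)$ is straight, apply Theorem \ref{thmMain} to $(\sqrt\gamma m,\sqrt\gamma n)$. Suppose that none is straight. We verify $(iii)$ of Theorem \ref{thmCrit}.

\emph{Step 1: a degenerate barrier.} Take $\Sigma$, $h$ and $\cK$ from Lemma \ref{lemA}, and put
\[
\Phi(p,t)=\tfrac12\Sigma(\ell_t(p))=\tfrac12G(t)p\cdot p.
\]
The matrix $G(t)$ is positive definite and real analytic in $t$. With $c$ and $v$ as in \eqref{cv}, the relations \eqref{ell} give
\[
\cQ[\Phi]=\Sigma\big(\dot\ell_t(p)+c\ell_t(p)\big)-v\cdot p=h\Big(\ell_t(v)+i\big(\dot\ell_t(p)+c\ell_t(p)\big)\Big)\ge0.
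\]
Let $\Gamma_0$ be the zero set of $\cQ[\Phi]$. The linearization of $\cQ$ at $\Phi$ is
\[
\cL\Psi=\Psi_{tt}+2c\Psi_t+2c^2\Psi+Wp\cdot\nabla\Psi+\Psi''v\cdot v.
\]
Call $\Psi$ \emph{good on} a set if it is smooth for $p\neq0$, homogeneous of degree $2$, negative at $t=0$ and $t=T$, and satisfies $\cL\Psi>0$ on that set. If $\Psi$ is good on $\Gamma_0$, then $\Phi+\epsilon\Psi$ satisfies $(iii)$ for small $\epsilon>0$. This follows from Lemma \ref{lemA}$(i)$ and compactness of $\{|p|=1\}\times[0,T]$.

\emph{Step 2: reduction to an invariant set.} Let $X=\partial_t$ and $Y=G(t)^{-1}p\cdot\nabla$. Let $\mathcal F_k$ be the finite set of functions obtained by applying words of length at most $k$ in $X,Y$ to $\cQ[\Phi]$. Let $\Gamma_k$ be their common zero set, and $\Gamma_\infty=\bigcap_k\Gamma_k$. A function that is good on $\Gamma_\infty$ is good on some $\Gamma_k$, by compactness.

Suppose $\Psi$ is good on $\Gamma_{k+1}$. Let $\chi$ be smooth and bounded, with $\chi(r)=r^2$ near $0$. Add to $\Psi$ the function
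\[
b\sum_{f\in\mathcal F_k}\delta^2|p|^2\chi\big(f/(\delta|p|^2)\big).
\]
On $\Gamma_k$ this increases $\cL\Psi$ by $2b|p|^{-2}\sum_f((Xf)^2+(Yf)^2)$, which is positive outside $\Gamma_{k+1}$. Choosing $b$ large and then $\delta$ small, we get a function that is good on $\Gamma_k$. It therefore suffices to find $\Psi$ good on $\Gamma_\infty$.

\emph{Step 3: the structure of $\Gamma_\infty$.} For $c\in\R$ consider the subspace
\[
\cX_{c,t}=\big\{p:\ \ell_t(G^{-1}p)+i(\dot\ell_t(p)+c\ell_t(p))\in\cK\big\}.
\]
A vector $p\ne0$ lies in $\cX_{c,t}$ if and only if $(p,t)\in\Gamma_0$ and $c$ is given by \eqref{cv}. For $p_j\in\cX_{c_j,t}$, the bracket of the two corresponding elements of $\cK$ is $(c_2-c_1)p_1\cdot p_2$ by \eqref{ell}, and it vanishes. So the spaces $\cX_{c,t}$ with distinct $c$ are orthogonal. Consequently, the vectors $p$ with $(p,t)\in\Gamma_0$ for all $t$ are the non-zero elements of finitely many orthogonal subspaces $\cX_j=\bigcap_t\cX_{c_j(t),t}$.

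By analyticity, $\Gamma_\infty$ is invariant under the flows of $X$ and $Y$. Thus $\Gamma_\infty=\mathcal C\times[0,T]$, where $\mathcal C\subset\bigcup_j\cX_j\setminus\{0\}$ is invariant under all the maps $e^{rG(t)^{-1}}$, $r\in\R$. By continuity in $r$, so is each $\mathcal C\cap\cX_j$. Hence $\cU_j=\operatorname{span}(\mathcal C\cap\cX_j)$ is invariant under every $G(t)$.

On $\cU_j$ we have $G'p\cdot p=-2c_jGp\cdot p$. So $G(t)$ is a scalar multiple of $G(0)$ there. Therefore $\cU_j$ has an orthonormal basis of vectors $e$ with
\[
G(t)e=y_e(t)^2e,\qquad y_e>0,\qquad y_e'/y_e=-c_j.
\]

Fix such an $e$, and write $y=y_e$, $\zeta=y'/y+iy^{-2}$ and $\theta(t)=\int_0^ty^{-2}$. Then $k(t)=i(\dot\ell_t(e)-\zeta\ell_t(e))$ lies in $\cK$ for all $t$. Hence so does
\[
k'+\zeta k=-i\ell_t\big(We+(\zeta'+\zeta^2)e\big).
\]
But $h$ is positive definite on $\ell_t(\C^d)$. So $k'=-\zeta k$, and
\begin{equation}\label{We}
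We=(y^{-4}-y''/y)e.
\end{equation}
Write $y(0)k(0)=\alpha+i\beta$, so that $yk=e^{-i\theta}(\alpha+i\beta)$. Taking real parts gives
\[
\ell_t(e)=y\,(\alpha\cos\theta+\beta\sin\theta).
\]
By Lemma \ref{lemA}$(iii)$, $\alpha=\ell_0(m)$ and $\beta=\ell_T(n)$, where $(m,n)$ is a positive multiple of an extremal pair. Taking the bracket with $\beta$ at $t=T$ gives $\cos\theta(T)=0$. If $\theta(T)=\pi/2$, then \eqref{straight} holds with
\[
s=\frac{\sin\theta}{\cos\theta+\sin\theta},\qquad p=\frac{e}{y(\cos\theta+\sin\theta)},
\]
contrary to our assumption. Hence $\theta(T)\ge3\pi/2$.

\emph{Step 4: a good function.} Let $a=2\pi/\theta(T)<2$ and $g_e=1-a^2/8-\cos(a\theta)$. Then $g_e<0$ at both ends, and $(\partial_\theta^2+4)g_e\ge a^2/2$. Let $p^\perp$ be the component of $p$ orthogonal to all the $\cU_j$, and put
\[
\Psi=\tfrac12\sum_eg_e\,y_e^2\,(e\cdot p)^2-\tfrac12|p^\perp|^2,
\]
where $e$ runs over the chosen bases. For $p\in\cU_j\setminus\{0\}$ we have $v\in\cU_j$ and $c=c_j$. Using \eqref{We} and $\partial_\theta=y_e^2\partial_t$, we compute
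\[
\cL\Psi=\tfrac12\sum_{e\in\cU_j}y_e^{-2}(e\cdot p)^2\,(\partial_\theta^2+4)g_e>0.
\]
So $\Psi$ is good on $\Gamma_\infty$.\qed

\subsection{Oscillators and uniform magnetic fields}

\begin{proof}[Proof of Corollary \ref{corOsc}]
The normal form has $W(t)=W$, and the radial weights are unchanged. Let $T<T_*$, and let $e$ be a unit vector with $We=\lambda_0e$. Then $e\cdot Be=\sigma(T)$ and
\[
\sigma(T)\ell_t(e)=\sigma(T-t)\ell_0(e)+\sigma(t)\ell_T(e).
\]
The derivative of $\sigma(t)/\sigma(T-t)$ is $\sigma(T)/\sigma(T-t)^2>0$. So $(\sqrt a\,e,\sqrt b\,e)$ is straight, and Theorem \ref{thmMain} applies if $ab\,\sigma(T)^2>1$.

If $ab\,\sigma(T)^2<1$, choose positive $y_0<a^{-1/2}$ and $y_1<b^{-1/2}$ with $y_0y_1>\sigma(T)$. Put
\[
y(t)^2=\big(y_0^2\sigma(T-t)^2+y_1^2\sigma(t)^2\big)/\sigma(T)^2.
\]
Then $y^3(y''+\lambda_0y)=(y_0y_1/\sigma(T))^2>1$. For $\Phi=y^2|p|^2/2$ this gives
\[
\cQ[\Phi]=(yy''-y^{-2})|p|^2+y^2Wp\cdot p>0,
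\]
and Theorem \ref{thmCrit} provides a counterexample. If $T\ge T_*$, use the same $\Phi$ with $\lambda_0$ replaced by a number slightly below $(\pi/T)^2\le\lambda_0$. The corresponding $\sigma(T)$ is as small as we please.
\end{proof}

\section{Potentials that are not small at infinity}\label{sec6}

We prove Theorem \ref{thmBdd}. By taking tensor products, we may assume $d=1$. The solution is glued from two explicit ones through their mass functions. Fix $k=10$.

\subsection{Mass functions}
Let $\mu(x,t)$ be smooth with $\rho=-\mu_x>0$, and put $v=\mu_t/\rho$. If $\vartheta_x=v$, then $u=\sqrt\rho\,e^{i\vartheta}$ solves $iu_t+\frac12u_{xx}=Vu$ with $V$ real and
\[
V_x=\mathcal F[\mu]:=-v_t-vv_x+\partial_x\frac{(\sqrt\rho)_{xx}}{2\sqrt\rho}.
\]
This is the Madelung transformation. Conversely, a non-vanishing solution with real potential has this form when $\mu_x=-|u|^2$ and $\mu_t=\Im(\bar uu_x)$.

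Let $I\subset(0,\infty)$ be a compact interval. We say that $\mu$ is \emph{outgoing} on $I$ if, for $x\in I$ and small $t>0$,
\[
\mu=(2k+1)(t/x)^{2k+1}(1+t^2R),
\]
where $R$ has bounded derivatives up to order $4$. In that case, for small $t$, $\rho$ is a positive multiple of $t^{2k+1}x^{-2k-2}(1+t^2R_1)$ and $v=x/t+tR_2$. Here $R_1$ and $R_2$ have bounded derivatives up to order $3$. The singular terms in $v_t+vv_x$ cancel, so $\mathcal F[\mu]$ is bounded. Convex combinations of outgoing functions, with coefficients depending smoothly on $x$, are outgoing.

\subsection{A solution for large $x$}
Let $\pm h_j$ be the zeros of the Hermite polynomial $He_k$, and put
\[
\psi_1=\partial_x^k\big(t^{-1/2}e^{ix^2/(2t)}\big)=t^{-1/2}e^{ix^2/(2t)}\prod_{j=1}^{k/2}\Big(\frac{ih_j^2}t-\frac{x^2}{t^2}\Big).
\]
Then $|\psi_1|^2=t^{-2k-1}\prod_j(x^4+h_j^4t^2)$. For $0<t<1$ let
\[
\psi_2(x,t)=\overline{\psi_1(x,1-t)},\qquad\psi=\psi_1+\psi_2,\qquad\tau=\int_0^x|\psi(x',t)|^2\,dx'.
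\]
The function $\psi$ is an even free solution. So $\tau_t=-\Im(\bar\psi\psi_x)$, and $\tau(x,1-t)=\tau(x,t)$.

Using $\bar\psi\psi_x=\frac12\tau_{xx}-i\tau_t$, one checks that for $x>0$ the function $\psi/\tau$ solves the equation with the real smooth potential $-(\log\tau)_{xx}$. This is a binary Darboux transformation \cite{MS}. The mass function of $\psi/\tau$ is $1/\tau$.

This potential is bounded for $x\ge1$. To see it, we may assume $t\le\frac12$ by symmetry. For $x\ge\frac12$ we have $|\psi_1|\asymp t^{-k-1/2}x^k$ and $|\psi_2|\asymp x^k$. The explicit formulas give
\[
\tau_x+|\tau_{xx}|\lesssim(x/t)^{2k+1}.
\]
Moreover, $\tau\gtrsim(x/t)^{2k+1}$ for $x\ge1$. For small $t$ this holds because $|\psi_2|\le|\psi_1|/2$ on $x\ge\frac12$. For $t$ bounded below, $\psi_1\bar\psi_2$ is a polynomial in $x$ of degree $2k$ times $e^{ix^2/(2t(1-t))}$. Its integral is $O(x^{2k-1})$, which settles large $x$. On the remaining compact set $\tau$ is positive and continuous.

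Since $|\psi_1|$ is strictly decreasing in $t$, the function $\psi$ can vanish only at $t=\frac12$. There it is analytic in $x$ and not identically zero. Fix $I=[\alpha,\beta]\subset(1,\infty)$ such that $\psi\ne0$ on $I\times(0,1)$.

For bounded $x$ and small $t$, the derivatives of $\psi_1\bar\psi_2$ of order at most $4$ are $O(t^{-k-17/2})$. Since $2k-1\ge k+17/2$, the formula for $|\psi_1|^2$ shows that $1/\tau$ is outgoing on $I$.

\subsection{A solution near the origin}
For a constant $c_0>0$ and $t>0$, let
\[
u_1(x,t)=c_0t^{-1/2}\int_0^{e^{i\pi/4}\infty}s^ke^{i(x+s)^2/(2t)}\,ds,\qquad\mu_1=\int_x^\infty|u_1(x',t)|^2\,dx'.
\]
Then $u_1$ is a free solution. For $x>0$,
\begin{gather}\label{u1}
u_1=c_0t^{-1/2}(t/x)^{k+1}e^{ix^2/(2t)}J(t/x^2),\\
J(\epsilon)=\int_0^{e^{i\pi/4}\infty}s^ke^{is+i\epsilon s^2/2}\,ds.\notag
\end{gather}
Here $J\in C^\infty[0,\infty)$, $J(0)\ne0$ and $J'(0)=-\frac i2(k+1)(k+2)J(0)$. So $|J|^2$ has zero derivative at $0$, and $\mu_1$ is outgoing on $I$ for a suitable $c_0$. Also $\mu_1(x,t)\to0$ as $t\to0$, for every $x>0$.

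By scaling, $x\partial_x\mu_1+2t\partial_t\mu_1=(2k+1)\mu_1>0$. Both derivatives would vanish at a zero of $u_1$. Hence $u_1$ has no zeros, and $\mathcal F[\mu_1]=0$.

Since $k$ is even, $u_1(x,t)+u_1(-x,t)$ is a polynomial in $(x,t)$, equal to a non-zero multiple of $x^k$ at $t=0$. Together with \eqref{u1}, this shows that on $[-2,-1]\times(0,1)$ the modulus $|u_1|$ is bounded below, and $u_1$ has bounded derivatives up to order $4$. The same bounds on derivatives then hold for $\mu_1$.

\subsection{Gluing}
Let $\chi(x)$ and $\chi_-(x)$ be smooth and non-increasing, passing from $1$ to $0$ in the interiors of $I$ and of $[-2,-1]$, respectively. For $x\ge-2$ and a constant $b$, put
\begin{align*}
\mu^0&=\chi_-(b-x)+(1-\chi_-)\big(\chi\mu_1+(1-\chi)/\tau\big),\\
\mu^1&=\chi(b-x)+(1-\chi)/\tau.
\end{align*}
The function $\mu^0$ is outgoing on $I$. Choose $t_0<1/4$ small, and then $b$ large. On $[-2,\beta]$ we then have $\mu^0_x<0$ for $0<t\le2t_0$, and $\mu^1_x<0$ for $t_0\le t\le1-t_0$.

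Let $\eta(t)\in[0,1]$ be smooth, equal to $1$ for $t\le t_0$ and to $0$ for $t\ge2t_0$. Set $\mu=\eta\mu^0+(1-\eta)\mu^1$ for $t\le\frac12$, and extend it by $\mu(x,1-t)=\mu(x,t)$. Then $\mu$ is smooth and $\mu_x<0$ on $[-2,\beta]\times(0,1)$.

The function $\mathcal F[\mu]$ is bounded on this set. For $t\le t_0$ it is bounded on $[-2,-1]$ and on $I$ by the preceding estimates, and it vanishes on $[-1,\alpha]$. The range $t\ge1-t_0$ is symmetric, and the rest is compact.

Define $u=\psi/\tau$ for $x\ge\beta$. Near $x=\beta$ we have $\mu=1/\tau$, so $u$ continues smoothly to $[-2,\beta]$ as $\sqrt\rho\,e^{i\vartheta}$ with $\vartheta_x=v$. The potential is real. It is bounded because $V(\beta,t)$ and $V_x=\mathcal F[\mu]$ are bounded. Near $x=-2$ we have $\rho=1$ and $v=0$, so we can extend $u$ and $V$ evenly across this line.

We obtain a smooth solution on $\R\times(0,1)$ with $\|u(t)\|^2=2(b+2)$. Since $V$ is bounded, Duhamel's formula extends it to $C([0,1];L^2)$. For $x>0$, the mass $\mu(x,t)$ to the right of $x$ tends to $0$ as $t\to0$ and as $t\to1$. Hence $u(0)$ and $u(1)$ are supported in $[-4,0]$.\qed

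\appendix
\section{}

\begin{lemma}\label{lemA}
Let $M,N>0$ and $\lm=1$. There is a positive definite quadratic form $\Sigma$ on $\cP$ with the following properties.
\begin{itemize}
\item[$(i)$] $\Sigma(\ell_0(p))\le M^{-1}p\cdot p$ and $\Sigma(\ell_T(p))\le N^{-1}p\cdot p$.
\item[$(ii)$] The Hermitian form $h(\alpha+i\beta)=\Sigma(\alpha)+\Sigma(\beta)-2\{\alpha,\beta\}$ on $\cP\otimes\C$ is non-negative. The bilinear Poisson bracket vanishes on its null space $\cK$.
\item[$(iii)$] If $0\ne\alpha+i\beta\in\cK$ and $\alpha\in\ell_0(\R^d)$, then $\alpha=\ell_0(m)$ and $\beta=\ell_T(n)$, where $(m,n)$ is a positive multiple of an extremal pair.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\|N^{1/2}BM^{1/2}\|=1$, the form
\[
q(m,n)=M^{-1}m\cdot m+N^{-1}n\cdot n-2n\cdot Bm
\]
is non-negative. The non-zero elements of its null space $\mathcal N$ have $n\cdot Bm>0$ and are positive multiples of extremal pairs. On $\cP_0=\ell_0(\R^d)+\ell_T(\R^d)$ define
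\[
\Sigma(\alpha)=\min\{M^{-1}m\cdot m+N^{-1}n\cdot n:\ \alpha=\ell_0(m)+\ell_T(n)\}.
\]
This form is positive definite and satisfies $(i)$. For minimizing decompositions
\begin{equation}\label{dec}
\alpha=\ell_0(m)-\ell_T(n'),\qquad\beta=\ell_0(m')+\ell_T(n),
\end{equation}
we have $\{\alpha,\beta\}=n\cdot Bm+n'\cdot Bm'$. So $h(\alpha+i\beta)=q(m,n)+q(m',n')\ge0$, with equality only if $(m,n)$ and $(m',n')$ lie in $\mathcal N$.

Let $E$ be the space of forms $\ell_0(m)-\ell_T(n')$ with $(m,n),(m',n')\in\mathcal N$. The formula for $\{\alpha,\beta\}$ shows that the bracket is non-degenerate on $E$. So $\cP_0$ has a complement $\cP_1$ in $\cP$ with $\{E,\cP_1\}=0$. Extend $\Sigma$ by declaring $\cP_1$ orthogonal to $\cP_0$ and taking a large multiple of a Euclidean form on $\cP_1$. The null vectors of $h$ in $\cP_0\otimes\C$ lie in $E\otimes\C$, so they are $h$-orthogonal to $\cP_1$. Hence, for a large enough multiple, $h$ remains non-negative with the same null space.

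A vector $k\in\cK$ satisfies $\Sigma(k,\cdot)=i\{k,\cdot\}$. The bracket is thus both symmetric and antisymmetric on $\cK$, which proves $(ii)$. In $(iii)$, write $\alpha$ and $\beta$ as in \eqref{dec}. Then $0=\{\ell_0(m'),\alpha\}=-n'\cdot Bm'$, so $(m',n')=0$.
\end{proof}

\end{document}
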